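\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\Bl}{\mathrm{Bl}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rank}{rank}
\numberwithin{table}{section}

\begin{document}

\title[Gluing Rational Elliptic Surfaces]{Gluing Rational Elliptic Surfaces: Tyurin Degenerations and Mirror Symmetry}
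\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Doran, Jones, Pichon-Pharabod, and Thompson that Tyurin degenerations of K3 surfaces polarized by $\langle 2\rangle$, $\langle 4\rangle$, or the hyperbolic plane are mirror to splittings of elliptic fibrations. Every splitting comes from one construction, in which two rational elliptic surfaces are glued along a slit. The proof needs no computer calculation and no classification of degenerations. It also determines exactly which non-projective models have a mirror splitting.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to construct by hand the splittings of elliptic K3 surfaces that mirror symmetry associates to Tyurin degenerations.

Doran, Harder, and Thompson \cite{DHT} predicted that when a Calabi-Yau manifold breaks into two pieces, its mirror carries a fibration whose base can be cut into two corresponding discs. For K3 surfaces, Giovenzana and Thompson \cite[Conjecture 5.10]{GT} turned this into a statement about lattices. Doran, Jones, Pichon-Pharabod, and Thompson \cite[Theorem 3.22]{DJPT} proved that statement for the polarizing lattices $\langle 2\rangle$, $\langle 4\rangle$, and $H$. They list eighteen degenerations and fifteen families of Weierstrass models. They then find the N\'eron-Severi lattices by certified numerical methods, and the loops and isometries by computer searches.

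We replace all of this by a single construction. A Tyurin degeneration with central fibre $V_1\cup V_2$ determines a lattice $N\cong H\oplus E_8\oplus E_8$, which contains the polarizing lattice $L$ and the images $N_i$ of $K_{V_i}^\perp$. Call the degeneration \emph{separated} if every root of $L^\perp\subset N$ lies in $N_1$ or in $N_2$. Our main result is the following.

\begin{theorem}\textup{(Theorem \ref{thm:mirror})}
Let $\calX\to\Delta$ be a Tyurin degeneration polarized by $\langle 2\rangle$, $\langle 4\rangle$, or $H$. A very general mirror K3 surface has an elliptic fibration and a splitting with the properties required by \cite[Conjecture 5.10]{GT} if and only if $\calX$ is separated. All very general projective degenerations are separated, as are all eighteen degenerations of \cite[Table B.2]{DJPT}.
\end{theorem}

The word ``separated'' does not appear in \cite{DJPT}, where the theorem is proved for the eighteen listed models. Read literally, the definition of a Tyurin degeneration given there also admits non-projective flops of these models, and for some of them the conclusion is false (Remark \ref{rem:flop}). The theorem above covers every case in which the conclusion is true.

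The idea of the proof is as follows. Vinberg's diagram for $N$ consists of two $\widetilde E_8$ diagrams joined through a middle node. We realize each $\widetilde E_8$ on a rational elliptic surface, glue the two surfaces along a slit, and realize the middle node as a sphere crossing the seam. The loop and the isometry are then visible. Colliding two fibres and deforming carries this model to the mirror surface.

Several ingredients have earlier sources. We take the description of $N$ by nineteen roots on $V_1\cup V_2$ from \cite{DPT} and \cite[Section 3.3]{DJPT}. Alexeev, Brunyate, and Engel \cite{ABE} relate Vinberg's diagram to degenerations of elliptic K3 surfaces into chains, and Doran, Prebble, and Thompson \cite[Section 1]{DPT} suggested that splitting loops should be visible in that picture. This is the closest precedent for our construction, although we use none of its theorems. It is classical that an elliptic K3 surface is a fibre sum of two rational elliptic surfaces. Miranda and Persson \cite{MP2} built elliptic K3 surfaces from branched covers of the $j$-line, and Kimura \cite{Kim} glued pairs of identical extremal rational elliptic surfaces by base change.

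\subsection{Structure of the paper}

Section \ref{sec:construction} concerns elliptic fibrations. Its main results are Proposition \ref{prop:model}, which constructs the model surface, and Proposition \ref{prop:deform}, which deforms it. Section \ref{sec:mirror} places the polarization of a degeneration in Vinberg's chamber and deduces Theorem \ref{thm:mirror}. Appendix \ref{app:table} compares our hypothesis with the list in \cite{DJPT}.

\medskip
\noindent\textbf{AI and Originality Statement.} This paper was written by an AI model. According to \cite{DJPT}, the case $L=H$ was submitted to the \emph{First Proof} benchmark; we have not seen the solutions collected there.

\section{Explicit construction of splittings}\label{sec:construction}

Throughout, elliptic surfaces are relatively minimal and have a zero section $S$ and fibre class $F$. Root lattices are negative definite, a \emph{root} is a class of square $-2$, and homology has integer coefficients.

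\subsection{Splittings of elliptic fibrations}\label{sec:splittings}

We recall the setup of \cite[Section 4]{GT}. Let $Y\to\bP^1$ be an elliptic K3 surface, and identify $F^\perp/\bZ F$ with $\langle F,S\rangle^\perp\subset H_2(Y)$. A simple loop $\gamma\subset\bP^1$ avoiding the singular fibres divides $Y$ into halves $Y_1$ and $Y_2$. The loop is \emph{allowable} if a fibre $F_p$ over it has a symplectic basis $(a,b)$ of $H_1(F_p)$ such that
\begin{enumerate}
\item the monodromy around the boundary of $Y_i$ is $\begin{psmallmatrix}1&e(Y_i)-12\\0&1\end{psmallmatrix}$, and
\item the torus swept out by $a$ along $\gamma$ has primitive class $\tau\in F^\perp/\bZ F$.
\end{enumerate}
Condition (1) for one half implies it for the other. Put $J=\bZ F\oplus\bZ\tau$.

Each half determines a sublattice of $J^\perp/J$, written $\varphi_Y([r_i(b)]^\perp)$ in \cite{DJPT}. It is the image of the classes $v\in H_2(Y_i,F_p)$ orthogonal to $r_i(a)$ and $r_i(b)$ under the Seifert pairing. Since $r_i$ is adjoint to the boundary map, this orthogonality says that $\partial v=0$. Thus $\varphi_Y([r_i(b)]^\perp)$ is simply \emph{the image of $H_2(Y_i)$ in $J^\perp/J$} (compare \cite[Lemma 3.7]{DJPT}).

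\subsection{Cuts of Vinberg's diagram}

Let $N=H\oplus E_8\oplus E_8$. It is generated by roots $\alpha_0,\dots,\alpha_{18}$ whose diagram is a chain $\alpha_1,\dots,\alpha_{17}$, with $\alpha_0$ joined to $\alpha_3$ and $\alpha_{18}$ joined to $\alpha_{15}$. The sublattices
\[P_1=\langle\alpha_0,\dots,\alpha_8\rangle,\qquad P_2=\langle\alpha_{10},\dots,\alpha_{18}\rangle=P_1^\perp\]
have type $\widetilde E_8$. The only relation among the $\alpha_j$ says that $P_1$ and $P_2$ have the same null root $\delta$. We have $\alpha_9\cdot\delta=1$.

By Vinberg's theorem \cite{Vin}, the $\alpha_j$ are the simple roots of $N$. We use this in the following form.
\begin{itemize}
\item[(V)] If $v^2>0$ and $v\cdot\alpha_j\ge0$ for all $j$, then the $\alpha_j$ orthogonal to $v$ form a base of the finite root system of all roots orthogonal to $v$.
\end{itemize}

\begin{definition}
A \emph{cut of degree $d$} is one of the sets of nodes in Table \ref{tab:cuts}. Given a cut, let $N_1$ be spanned by the connected component of $\alpha_0$ in its complement, and let $N_2=N_1^\perp$. A \emph{maximal subdiagram} $\Theta$ is obtained by deleting the cut, one node of $P_1$, and, if $d=0$, also one node of $P_2$.
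\end{definition}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$d$ & $0\le d\le 6$ & $7$ & $8$ & $8$ & $9$\\
\hline
Cut & $\alpha_{9+d}$ & $\alpha_{16},\alpha_{18}$ & $\alpha_{17},\alpha_{18}$ & $\alpha_{16}$ & $\alpha_{18}$\\
\hline
$V_2$ & $\Bl_{9-d}\bP^2$ & $\Bl_2\bP^2$ & $\bF_1$ & $\bP^1\times\bP^1$, $\bF_2$ & $\bP^2$\\
\hline
\end{tabular}
\caption{Cuts. The last row is used in Section \ref{sec:tyurin}.}
\label{tab:cuts}
\end{table}

If $d=0$ then $N_i=P_i$. If $d>0$ then $N_1$ is spanned by $P_1$, $\alpha_9$, and a chain of $d-1$ nodes of $P_2$ starting at $\alpha_{10}$.

Put $\Lambda=H\oplus N$ and fix a primitive isotropic vector $\tau\in H$, so that $\tau^\perp/\bZ\tau=N$. A \emph{marking} of an elliptic K3 surface is an isometry $F^\perp/\bZ F\cong\Lambda$.

\begin{definition}
Fix a cut. A marked elliptic K3 surface is \emph{split} if it has an allowable loop of class $\pm\tau$ such that $e(Y_2)=12-d$ and $H_2(Y_i)$ has image $N_i$ in $N$, for $i=1,2$.
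\end{definition}

\subsection{Rational elliptic surfaces}

Fix a cut and a maximal subdiagram $\Theta$. Up to the symmetry $\alpha_j\leftrightarrow\alpha_{18-j}$, the part of $\Theta$ in each $P_i$ is one of the diagrams in Table \ref{tab:res}. We treat $P_1$, the case of $P_2$ being symmetric.

\begin{table}[ht]
\begin{tabular}{|c|c|c||c|c|c|}
\hline
Deleted & Type & Fibres & Deleted & Type & Fibres\\
\hline
$\alpha_8$ & $E_8$ & $\rmI_1\ \mathrm{II}^*\ \rmI_1$ & $\alpha_2$ & $A_7A_1$ & $\rmI_8\ \rmI_2\ 2\rmI_1$\\
$\alpha_7$ & $A_1E_7$ & $\rmI_2\ \mathrm{III}^*\ \rmI_1$ & $\alpha_1$ & $D_8$ & $\rmI_4^*\ 2\rmI_1$\\
$\alpha_6$ & $A_2E_6$ & $\rmI_3\ \mathrm{IV}^*\ \rmI_1$ & $\alpha_0$ & $A_8$ & $\rmI_9\ 3\rmI_1$\\
$\alpha_5$ & $A_3D_5$ & $\rmI_4\ \rmI_1^*\ \rmI_1$ & $\alpha_0,\alpha_2$ & $A_6A_1$ & $\rmI_7\ \rmI_2\ 3\rmI_1$\\
$\alpha_4$ & $A_4A_4$ & $\rmI_5\ \rmI_5\ 2\rmI_1$ & $\alpha_0,\alpha_1$ & $A_7$ (primitive) & $\rmI_8\ 4\rmI_1$\\
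$\alpha_3$ & $A_5A_2A_1$ & $\rmI_6\ \rmI_3\ \rmI_2\ \rmI_1$ & & &\\
\hline
\end{tabular}
\caption{Rational elliptic surfaces. The fibre $G$ is listed first.}
\label{tab:res}
\end{table}

Each row is realized by a rational elliptic surface $Z$, and each of these root lattices embeds in $E_8$ uniquely up to the Weyl group \cite{MP1,Per,OS}. Hence there is an isometry
\[\theta\colon P_1/\bZ\delta\longrightarrow F^\perp/\bZ F\cong E_8\]
taking the nodes of $\Theta$ in $P_1$ to the fibre components of $Z$ that miss $S$. Let $G$ be the fibre containing $\theta(\alpha_8)$, or a fibre of type $\rmI_1$ if $\alpha_8\notin\Theta$. It has type $\rmI_m$ or $\rmI_m^*$ with $m\ge1$. When $d>0$, the fibre obtained in this way from $P_2$ has type $\rmI_d$.

Near $G$ the smooth fibres are $\bC/(\bZ+\bZ z)$, where $1$ is the vanishing cycle and $q=e^{2\pi iz}$ equals $u^m$ for a local coordinate $u$ on the base. Let $F_p$ be one of these fibres and put $W=H_2(Z\setminus F_p)/\bZ F$. The Gysin sequence gives $H_1(Z\setminus F_p)=0$ and an exact sequence
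\[H_1(F_p)\longrightarrow W\longrightarrow F^\perp/\bZ F\longrightarrow0.\]
The first map sends $c$ to the torus $\tau_c$ swept out by $c$ along a small circle around $p$. These tori lie in the radical of $W$. We orient them so that $t\cdot\tau_c=(\partial t)\cdot c$ for relative cycles $t$ with boundary in $F_p$.

\begin{lemma}\label{lem:half}
There are a symplectic basis $(a,b)$ of $H_1(F_p)$ with $a$ a vanishing cycle of $G$, a relative cycle $t$ with boundary $a$, and a homomorphism $s\colon P_1\to W$ preserving intersection numbers, such that
\begin{enumerate}
\item $s(\delta)=\tau_b$ and $W=s(P_1)+\bZ\tau_a$;
\item $s$ takes each node of $\Theta$ in $P_1$ to a fibre component;
\item $t\cdot s(x)=\alpha_9\cdot x$ for all $x\in P_1$.
\end{enumerate}
The cycle $t$ is a Lefschetz thimble over the radial segment from $u=0$ to $p$, modified by reflections in components of $G$.
\end{lemma}

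\begin{proof}
We first find $t$ such that $t\cdot\theta(\alpha_j)=\alpha_9\cdot\alpha_j$ for the nodes $\alpha_j$ of $\Theta$ in $P_1$.

If $G$ has type $\rmI_m$, take the node of $G$ at which $\theta(\alpha_8)$ meets the identity component, or the only node if $m=1$. There the fibration is $u=xy$. The thimble $t=\{y=\bar x\}$ meets the two branches with opposite signs, and we orient it to meet $\theta(\alpha_8)$ positively.

If $G$ has type $\rmI_4^*$, let $c_0,\dots,c_4$ be its chain of double components, with $c_0$ meeting both the identity component and $n=\theta(\alpha_8)$. Near $c_0\cap c_1$ the fibration is $u=(xy)^2$. The thimble $t_0=\{y=\bar x\}$ bounds the vanishing cycle, as one sees on the $\rmI_8$ fibre obtained by adjoining $\sqrt u$. Orient it so that $t_0\cdot c_0=-1$ and $t_0\cdot c_1=1$. Reflecting in $c_0$ and then in $n$ gives the required cycle $t=t_0-c_0-n$.

Put $a=\partial t$. For $\alpha_j\in\Theta$, let $s(\alpha_j)\in W$ be the class of the component $\theta(\alpha_j)$. For each deleted node, let $s(\alpha_j)$ be a lift of $\theta(\alpha_j)$ with $t\cdot s(\alpha_j)=\alpha_9\cdot\alpha_j$. Such a lift exists because $t\cdot\tau_c=1$ for some $c$. Then $s$ lifts $\theta$, so it preserves intersection numbers, and (2) and (3) hold. As $\theta(\delta)=0$, we have $s(\delta)=\tau_b$ for some $b$, and $a\cdot b=t\cdot s(\delta)=1$ by (3). This gives (1).
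\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop:model}
For every cut and every maximal subdiagram $\Theta$, there is a split marked elliptic K3 surface on which all the roots in $\Theta$ are algebraic.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:half} to $P_1$ and $P_2$, and use subscripts for the resulting data.

\medskip
\noindent\emph{Step 1: the surface.} The data of the lemma can be carried along as $p_i$ moves in the punctured disc around $G_i$. We may therefore assume that the period ratios $z$ of the bases $(a_1,b_1)$ and $(a_2,b_2)$ are equal and purely imaginary, so that $q(p_1)=q(p_2)=\varepsilon$ is small and positive.

Slit the base of $Z_i$ along the radial arc from $p_i$ on which $\varepsilon\le q\le3\varepsilon$. Glue each side of one slit to the opposite side of the other, matching the values of $q$. The result is a Riemann sphere, with local coordinates $\sqrt{q-\varepsilon}$ and $\sqrt{q-3\varepsilon}$ at the ends of the slit. The seam is a simple loop $\gamma_0$. Near the slits both fibrations are $\bC/(\bZ+\bZ z)$, so they glue holomorphically. We glue them by $-1$, so that $(a_1,b_1)=(-a_2,-b_2)$. This gives an elliptic surface $Y$ over $\bP^1$ with Euler number $24$, which is thus a K3 surface. The two sides of $\gamma_0$ are diffeomorphic to $Z_i\setminus F_{p_i}$.

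\medskip
\noindent\emph{Step 2: the marking.} The cycle $\sigma=t_1+t_2$ is closed and orthogonal to $F$. Two Lefschetz thimbles with a common boundary form a sphere of square $-2$, and reflections preserve squares, so $\sigma^2=-2$. The tori $\tau_{b_1}$ and $\tau_{b_2}$ agree up to sign, and both have intersection $1$ with $\sigma$, so they are equal. Hence $s_1(\delta)=s_2(\delta)$. By Lemma \ref{lem:half}(3), the maps $s_1$, $s_2$, and $\alpha_9\mapsto\sigma$ together define an isometric embedding
\[s\colon N\longrightarrow F^\perp/\bZ F.\]
Its image is orthogonal to $\tau:=\tau_{a_1}=\pm\tau_{a_2}$.

The class $\tau$ is primitive. Indeed, $b_1$ bounds on both sides of $\gamma_0$, which gives a cycle meeting $\tau$ once, and adding a multiple of $S$ makes this cycle orthogonal to $F$. Since $N$ is unimodular, we obtain a marking $F^\perp/\bZ F=H\oplus s(N)$ with $\tau\in H$. We now omit $s$ from the notation.

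If $d=0$ we are done. The loop $\gamma_0$ has trivial monodromy, its halves have Euler number $12$ and lattices $P_1$ and $P_2$, and $\Theta$ consists of fibre components. Assume from now on that $d>0$.

\medskip
\noindent\emph{Step 3: the loop.} Let $\gamma$ be the circle $|q|=4\varepsilon$ in the base of $Z_2$. Let $Y_2$ be the half that does not contain the seam. It is the complement in $Z_2$ of a neighbourhood of the $\rmI_d$ fibre $G_2$. So $e(Y_2)=12-d$, and its boundary monodromy is $\begin{psmallmatrix}1&-d\\0&1\end{psmallmatrix}$. The loops $\gamma$, $\gamma_0$, and a small circle around $G_2$ bound a pair of pants over which $a_2$ is invariant. The torus over the small circle can be moved into a ball around a node of $G_2$, so it is null-homologous. Thus $\gamma$ has class $\pm\tau$ and is allowable.

The half $Y_1$ retracts onto two pieces meeting in $F_p$: the $Z_1$ side of $\gamma_0$, and a neighbourhood of $G_2$. The kernel of $H_1(F_p)\to H_1(G_2)$ is generated by $a_2$. By Mayer--Vietoris, $H_2(Y_1)$ is therefore generated by the homology of these two pieces together with $\sigma$. Its image in $N$ is spanned by $P_1$, the chain of components of $G_2$, and $\alpha_9$, so it is $N_1$.

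The image of $H_2(Y_2)$ is orthogonal to $N_1$, so lies in $N_2$. Conversely, let $x\in N_2$. Then $x\in P_1^\perp=P_2$, and $\theta_2(x)$ is orthogonal to every component of $G_2$. Hence $\theta_2(x)$ is represented by a cycle $y$ in $Z_2\setminus G_2$, which we may take in $Y_2$. The difference $x-y$ is a combination of $\tau$ and $\tau_{b_2}$. It is orthogonal to $\sigma$, so it is a multiple of $\tau$. Thus $Y$ is split.

\medskip
\noindent\emph{Step 4: the collision.} It remains to make $\alpha_9=\sigma$ algebraic. The two slit discs $|q|<2\varepsilon$ glue to a disc $D$ in the base of $Y_1$, and $\sigma$ lies over $D$. The function $q$ maps $D$ properly to the disc of radius $2\varepsilon$, with zeros of orders $m=m_1$ and $d$. In a suitable coordinate $w$ on $D$ it is therefore a Blaschke product
\[q=\kappa\, w^m\Big(\frac{w-\lambda}{1-\lambda w}\Big)^{d},\qquad|\kappa|=2\varepsilon,\quad0<\lambda<1.\]
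Over $D$ the fibration is the pullback by $q$ of the Tate curve $\bC^*/q^{\bZ}$, quadratically twisted by $w$ if $G_1$ has type $\rmI_m^*$.

Now let $\lambda$ decrease to $0$. On $\partial D$ the map $q$ remains a covering of degree $m+d$, so we may glue this piece to the unchanged remainder of $Y$, continuously in $\lambda$. At $\lambda=0$ we obtain an elliptic K3 surface $Y^0$ with just one singular fibre over $D$, of type $\rmI_{m+d}$ or $\rmI_{m+d}^*$. All the Weierstrass models in this family have only rational double points. Simultaneous resolution \cite{Bri} therefore gives a diffeomorphism $Y\to Y^0$ that is the identity away from $D$.

With the induced marking, $Y^0$ is split by $\gamma$. Every cycle over $D$ is now homologous to a combination of fibre components, so all of $\Theta$ is algebraic.
\end{proof}

\subsection{Deformation}

Let $\calD=\{[\omega]\in\bP(\Lambda\otimes\bC):\omega^2=0,\ \omega\cdot\bar\omega>0\}$. We use the following standard consequences of the Torelli theorems and the surjectivity of the period map (see \cite{Huy}). Every point of $\calD$ is the period of a marked elliptic K3 surface, and each such surface deforms in a family over a neighbourhood of its period. The roots of $\Lambda$ orthogonal to the period form the root system of the reducible fibres. The period determines the marked surface up to the Weyl group of this root system.

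\begin{proposition}\label{prop:deform}
Fix a cut and a maximal subdiagram $\Theta$. Let $\Gamma\subset N$ be a primitive negative definite sublattice whose set of roots $\Phi$ lies in the span of $\Theta$. Let $Y$ be a marked elliptic K3 surface whose period is very general in $\Gamma^\perp$. If $\Phi$ spans $\Gamma\otimes\bQ$, or if $Y$ has no fibres of type $\mathrm{II}$, $\mathrm{III}$, or $\mathrm{IV}$, then $Y$ is split.
\end{proposition}

\begin{proof}
Let $\Omega$ be the connected component of $\calD\cap\Phi^\perp$ containing the period of $Y$. Let $\Omega^\circ\subset\Omega$ be the complement of the hyperplanes defined by the roots of $\Lambda$ not in $\Phi$. It contains the period of $Y$, so it is connected and dense. Each root in $\Phi$ lies in $N_1$ or $N_2$, so the Weyl group of $\Phi$ preserves $\tau$, $N_1$, and $N_2$. On $\Omega^\circ$, being split therefore depends only on the period.

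The surface of Proposition \ref{prop:model} has period in $\calD\cap\Phi^\perp$. Changing its marking by $-1$ on $H$ exchanges the two components, so we may assume that its period lies in $\Omega$. Under a small deformation the singular fibres stay away from the loop, so the surface stays split. Hence a nonempty open subset of $\Omega^\circ$ is split.

Let $\Omega'\subset\Omega^\circ$ be the set on which the number of singular fibres is largest. It is the complement of a proper analytic subset, so it is connected and dense. Over $\Omega'$ the singular fibres move without colliding, and any loop can be carried along by an isotopy. So being split is locally constant on $\Omega'$, and all of $\Omega'$ is split.

If $\Phi$ spans $\Gamma\otimes\bQ$, then the period of $Y$ is very general in $\Omega$ and lies in $\Omega'$. In general, counting Euler numbers shows that a surface over $\Omega^\circ$ has $24-\rank\Phi-\nu$ singular fibres, where $\nu$ is the number of additive ones. The additive fibres are those given by the $D$ and $E$ components of $\Phi$, together with those of type $\mathrm{II}$, $\mathrm{III}$, or $\mathrm{IV}$. If $Y$ has none of the latter, its period again lies in $\Omega'$.
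\end{proof}

\section{Application to mirror symmetry}\label{sec:mirror}

\subsection{Tyurin degenerations of K3 surfaces}\label{sec:tyurin}

Let $\calX\to\Delta$ be an $L$-polarized Tyurin degeneration in the sense of \cite[Definition 3.17]{DJPT}. Its central fibre is a union $V_1\cup_CV_2$ of rational surfaces along a smooth anticanonical curve. The definition provides a nef divisor $A$ on $\calX$, with class in $L$, whose restrictions $A_i$ to $V_i$ satisfy $A_i^2>0$.

Label the components so that $d=K_{V_2}^2=-K_{V_1}^2\ge0$. Then $V_1=\Bl_{9+d}\bP^2$, and $V_2$ is one of the surfaces in Table \ref{tab:cuts} \cite[Lemma 1.14]{Kon}. Let $I$ be the rank two isotropic lattice in the limiting weight filtration, and let $\xi=(C,-C)\in H^2(V_1)\oplus H^2(V_2)$. By \cite[Lemma 3.5]{Fri}, there is a map $\varphi_X\colon\xi^\perp\to I^\perp/I$ inducing an isometry $\xi^\perp/\bZ\xi\cong I^\perp/I$. The lattice $L$ embeds in $I^\perp/I$, and $A$ is the image of $(A_1,A_2)$ \cite[Section 3]{GT}.

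Let $l,e_1,\dots,e_{9+d}$ be a standard basis of $H^2(V_1)$. If $V_2=\Bl_{9-d}\bP^2$, with standard basis $l',e_1',\dots,e_{9-d}'$, put $e_{19-j}=-e_j'$ and
\[\alpha_0=l-e_1-e_2-e_3,\quad\alpha_j=e_j-e_{j+1}\ \ (1\le j\le17),\quad\alpha_{18}=l'+e_{16}+e_{17}+e_{18}.\]
If $V_2$ is $\bP^1\times\bP^1$ or $\bF_2$, write $C=2f+2f'$ with $f$ a ruling, and replace the last three roots by
\[\alpha_{16}=e_{16}+e_{17}+f,\qquad\alpha_{17}=f'-f,\qquad\alpha_{18}=e_{16}-e_{17}.\]
These are the classes called $r_j$ in \cite{DJPT}. They lie in $\xi^\perp$ and have Vinberg's diagram, so they identify $I^\perp/I$ with $N$.

The $\alpha_j$ with nonzero components on both $V_1$ and $V_2$ form the cut in Table \ref{tab:cuts}. Those supported on $V_1$ span $K_{V_1}^\perp$, so $\varphi_X(K_{V_1}^\perp)=N_1$. A class in $\xi^\perp$ orthogonal to $K_{V_1}^\perp$ has first component in $\bZ C$, so it lies in $K_{V_2}^\perp+\bZ\xi$. Thus $\varphi_X(K_{V_2}^\perp)=N_2$.

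Put $\Gamma=L^\perp\subset N$. Recall that $\calX$ is \emph{separated} if each root of $\Gamma$ lies in $N_1$ or $N_2$. The next lemma is a standard Cremona reduction (compare \cite{Har}).

\begin{lemma}\label{lem:chamber}
After acting on the bases by isometries fixing the canonical classes, we may assume that $A\cdot\alpha_j\ge0$ for all $j$, and that both components of each root in the cut are effective.
\end{lemma}

\begin{proof}
On $\bP^1\times\bP^1$, order the rulings so that $A\cdot\alpha_{17}\ge0$. On $\bF_2$ this inequality holds because $\alpha_{17}$ is effective.

On a component $\Bl_n\bP^2$, act by the group generated by reflections in the $\alpha_j$ supported there. We use unprimed notation for either component. The numbers $A\cdot w(l)$ are positive integers. Choose $w$ to minimize this number, and then reorder the $w(e_j)$ by decreasing degree. In the new basis $A\cdot\alpha_j\ge0$ for all the $\alpha_j$ on this component, since reflection in $\alpha_0$ sends $l$ to $l+\alpha_0$.

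Each new exceptional class has the form $w(e_n)$ for some $w$. Since $l$ is dominant, $w^{-1}(l)-l$ is a non-negative combination of simple roots, and so $w(e_n)\cdot l=e_n\cdot w^{-1}(l)\ge0$. Hence $K-w(e_n)$ is not effective, and $w(e_n)$ is effective by Riemann--Roch. The components of the roots in the cut are sums of such classes or, when $d\ge7$, one of the effective classes $l'-e_1'-e_2'$, $l'-e_1'$, $l'$, and $f$. As $A$ is nef, it is non-negative on the cut as well.
\end{proof}

\begin{proposition}\label{prop:separated}\
\begin{enumerate}
\item If $\calX$ is separated, then the roots of $\Gamma$ lie in the span of a maximal subdiagram.
\item Suppose that some $v\in L$ has $v^2>0$, is non-negative on all the $\alpha_j$, and is positive on the cut. Then $\calX$ is separated. This holds if $\calX$ is very general and projective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose bases as in Lemma \ref{lem:chamber}, and let $\beta$ be a root of $\Gamma$. By (V), up to sign it is represented by a class $(\beta_1,\beta_2)=\sum c_j\alpha_j$, with $c_j\ge0$, involving only nodes orthogonal to $A$. Both components of such a node are orthogonal to $A$, by the lemma. So $A_1\cdot\beta_1=A_2\cdot\beta_2=0$.

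Since $\beta$ lies in $N_1$ or $N_2$, one of the $\beta_i$ is a multiple of $C$. The Hodge index theorem on $V_2$ gives $A_1\cdot C=A_2\cdot C>0$, so this multiple is zero. Hence $\beta_1\cdot C=\beta_2\cdot C=0$. But the first component of $\alpha_j$ has positive degree on $C$ if $\alpha_j$ is in the cut, and degree zero otherwise. So $\beta$ involves no node of the cut.

Finally $A\cdot\delta>0$, so each $P_i$ has a node on which $A$ is positive. No root of $\Gamma$ involves these nodes, and we use them to form $\Theta$.

(2) By (V), each root of $\Gamma$ is supported on a connected subdiagram avoiding the cut, so lies in $N_1$ or $N_2$. If $\calX$ is very general, then a very general fibre has N\'eron-Severi lattice $L$. If it is also projective, we may therefore take $A$ to be ample. Then $v=A$ is positive on the cut, by Lemma \ref{lem:chamber}.
\end{proof}

\subsection{Mirror symmetry}

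The mirror lattices of $L=\langle2\rangle$, $\langle4\rangle$, and $H$, in the sense of \cite{Dol}, are respectively
\[\check L=H\oplus E_8^2\oplus\langle-2\rangle,\qquad H\oplus E_8^2\oplus\langle-4\rangle,\qquad H\oplus E_8^2.\]
These are called $M_1$, $M_2$, and $M$ in \cite{DJPT}. An $\check L$-quasipolarization is \emph{compatible} with a fibration and a loop if $F\in\check L$ and $\tau\in\check L^\perp$. It is \emph{doubly admissible} if each of $F$ and $\tau$ has product $1$ with an isotropic vector of the lattice containing it.

\begin{theorem}\label{thm:mirror}
Let $\calX\to\Delta$ be a separated Tyurin degeneration polarized by $L=\langle2\rangle$, $\langle4\rangle$, or $H$. Then a very general $\check L$-quasipolarized K3 surface $Y$ has an elliptic fibration and an allowable loop with the following properties. The quasipolarization is compatible and doubly admissible, $e(Y_i)-12=-K_{V_i}^2$, and there is an isometry $\psi\colon J^\perp/J\to I^\perp/I$ with
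\[\psi(F^\perp_{\check L}/\bZ F)=L^\perp,\qquad\psi\big(\varphi_Y([r_i(b)]^\perp)\big)=\varphi_X(K_{V_i}^\perp)\quad(i=1,2).\]
Conversely, these properties imply that $\calX$ is separated. Every very general projective degeneration is separated, as is each degeneration in \cite[Table B.2]{DJPT}.
\end{theorem}

\begin{proof}
The lattice $L$ has no proper even overlattice, so it is primitive in $N$. Primitive embeddings of $L$ in $H\oplus N$ are unique up to isometry \cite[Theorem 1.14.4]{Nik}, so $H\oplus\Gamma\cong\check L$. Let $Y$ be a marked elliptic K3 surface whose period is very general in $\Gamma^\perp=H\oplus L\subset\Lambda$. Then
\[\NS(Y)=\langle F,S\rangle\oplus\Gamma\cong\check L,\qquad\NS(Y)^\perp=H\oplus L,\]
so $Y$ is a very general $\check L$-quasipolarized K3 surface.

Suppose that $Y$ is split. Both $F$ and $\tau$ lie in the displayed hyperbolic planes, so the quasipolarization is compatible and doubly admissible. By Sections \ref{sec:splittings} and \ref{sec:tyurin}, the identification $J^\perp/J=N=I^\perp/I$ is the required isometry $\psi$.

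It remains to show that $Y$ is split. Proposition \ref{prop:separated}(1) allows us to apply Proposition \ref{prop:deform}, so we are done if the roots of $\Gamma$ have full rank. This holds for $L=H$, where $\Gamma$ is $E_8^2$ or $D_{16}^+$. By Scattone's lists \cite[Section 6]{Sca}, it also holds for $L=\langle2\rangle$. For $L=\langle4\rangle$ those lists show that $\Gamma$ is determined by its root system, which has full rank unless it is $E_8^2$, $D_{16}$, or $D_8^2$. In these three cases $Y$ has no fibre of type $\mathrm{III}$ or $\mathrm{IV}$, because there is no $A_1$ or $A_2$ component. We rule out type $\mathrm{II}$ as follows.

In the case $E_8^2$, the Weierstrass equation is $y^2=x^3+cu^4x+u^5g(u)$ with $g$ quadratic. A fibre of type $\mathrm{II}$ forces $c=0$. Then $Y$ has a non-symplectic automorphism of order $3$, so its transcendental lattice has even rank. But $H\oplus\langle4\rangle$ has rank $3$.

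In the other two cases the root lattice is not primitive in $\Gamma$. For $D_{16}$ this is because $\Gamma=D_{16}^+\oplus\langle-4\rangle$. For $D_8^2$ it is because the discriminant group needs four generators, while a primitive sublattice of corank $2$ in $N$ needs at most two. So $Y$ has a nonzero torsion section. Torsion sections inject into the smooth locus of every fibre, and for a fibre of type $\mathrm{II}$ this is the torsion-free group $\bC$. Thus $Y$ is split in all cases.

For the converse, each root of $F^\perp_{\check L}/\bZ F$ is supported on a single fibre, so it comes from $H_2(Y_1)$ or $H_2(Y_2)$. Applying $\psi$ shows that $\calX$ is separated. The last assertion follows from Proposition \ref{prop:separated}(2) and Appendix \ref{app:table}.
\end{proof}

\begin{remark}\label{rem:flop}
Take the degree two degeneration with $V_1=\Bl_{18}\bP^2$, $V_2=\bP^2$, and $A=(l,l')$, and flop the curve $e_{18}$. We may choose $A$ disjoint from this curve, so the result still satisfies \cite[Definition 3.17]{DJPT}. Now $\Gamma$ contains $A_{17}$, while $N_1$ is hyperbolic of rank $17$ and $N_2$ has rank $1$. The irreducible root system $A_{17}$ lies in neither. This model is therefore not separated and has no mirror splitting. It is not projective, and it is not among the eighteen listed in \cite{DJPT}.
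\end{remark}

\begin{remark}
The three lattices entered only through the hypothesis of Proposition \ref{prop:deform}. For any doubly admissible degeneration, $L$ is primitive in $N$ and the mirror lattice is $H\oplus\Gamma$ \cite[Section 3]{GT}. So the conclusion of Theorem \ref{thm:mirror} holds for every separated doubly admissible degeneration such that the roots of $\Gamma$ have full rank, or such that the very general mirror fibration has no fibres of type $\mathrm{II}$, $\mathrm{III}$, or $\mathrm{IV}$. We make no claim about the remaining cases of \cite[Conjecture 5.10]{GT}.
\end{remark}

\appendix
\section{Table of degenerations}\label{app:table}

This appendix serves only to confirm that the models in \cite[Table B.2]{DJPT} are separated. Let $v=\sum v_j\alpha_j$ be the generator of $L$ given there or, for $L=H$, the first generator plus three times the second. The product $v\cdot\alpha_j$ is the sum of the coefficients adjacent to $\alpha_j$, minus $2v_j$. It is positive for the indices listed in Table \ref{tab:check} and zero for all others. In every case it is positive on the cut, so Proposition \ref{prop:separated}(2) applies. Entries with two cuts stand for two models.

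\begin{table}[ht]
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$L$ & Label & $v\cdot\alpha_j>0$ & Cut & $L$ & Label & $v\cdot\alpha_j>0$ & Cut\\
\hline
$H$ & $D_{16}$ & $1,16,17$ & $16$ & $\langle4\rangle$ & $D_{16}\langle-4\rangle$ & $1,16,17$ & $16$\\
$H$ & $E_8E_8$ & $8,9,10$ & $9$ or $10$ & $\langle4\rangle$ & $D_{12}D_5$ & $1,13$ & $13$\\
$\langle2\rangle$ & $A_{17}$ & $0,18$ & $18$ & $\langle4\rangle$ & $D_8D_8\langle-4\rangle$ & $1,9,17$ & $9$\\
$\langle2\rangle$ & $D_{16}A_1$ & $1,16$ & $16$ & $\langle4\rangle$ & $E_8E_8\langle-4\rangle$ & $8,9,10$ & $9$ or $10$\\
$\langle2\rangle$ & $E_7D_{10}$ & $1,11$ & $11$ & $\langle4\rangle$ & $E_8D_9$ & $1,10$ & $10$\\
$\langle2\rangle$ & $E_8E_8A_1$ & $8,10$ & $10$ & $\langle4\rangle$ & $E_7E_7A_3$ & $7,11$ & $11$\\
$\langle4\rangle$ & $A_{15}A_1A_1$ & $2,16$ & $16$ & $\langle4\rangle$ & $E_6A_{11}$ & $6,18$ & $18$\\
$\langle4\rangle$ & $D_{17}$ & $1,18$ & $18$ & $\langle4\rangle$ & $E_6A_{11}$ & $0,12$ & $12$\\
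\hline
\end{tabular}
\caption{The eighteen degenerations of \cite{DJPT}.}
\label{tab:check}
\end{table}

\end{document}
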